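\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\thi}{\mathrm{th}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hfk}{\widehat{\mathit{HFK}}}
\newcommand{\hfl}{\widehat{\mathit{HFL}}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{A formula for the knot Floer thickness of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact formula for the knot Floer thickness of a satellite knot $P(K)$, for arbitrary patterns $P$ and companions $K$. The companion enters only through $\tau(K)$, $\epsilon(K)$, and the extreme values of finitely many linear combinations of the gradings on its knot Floer homology. As applications, we obtain a closed formula for a large class of patterns with thin pattern link, and we find the thickness of every twisted Mazur pattern satellite.
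\end{abstract}

\maketitle

\section{Introduction}

The knot Floer homology $\hfk(K)$ of a knot $K\subset S^3$ \cite{OSknot,Ras} carries a Maslov grading $M$ and an Alexander grading $A$. Put $\delta=M-A$, and let $\dmax(K)$ and $\dmin(K)$ be its extreme values on $\hfk(K)$. The \emph{thickness} of $K$ is
\[\thi(K)=\dmax(K)-\dmin(K)=\dmax(K)+\dmax(\overline K),\]
where the bar denotes the mirror image. The thickness of a link is defined in the same way from $\hfl$. Thickness vanishes for quasi-alternating links \cite{MO}, and for knots it is a lower bound on the Turaev genus \cite{Low}.

The thickness of satellites has been studied one family of patterns at a time. Dey showed that it is positive for cables of nontrivial knots \cite{Dey}. Petkova and Wong showed that it is positive for all but two of the twisted Mazur satellites $Q_n(K)$, and calculated it for thin companions and for certain L-space companions \cite{PW}. Bodish extended positivity to further $(1,1)$-patterns, including generalized Mazur patterns \cite{Bod1,Bod2}. Azarpendar proved that thickness is eventually linear in a twist family \cite{Aza}. There are also several procedures for computing all of $\hfk(P(K))$ \cite{Hed,LOT,CH,CZZ}, whose input is the knot Floer complex of $K$.

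In this paper we determine $\thi(P(K))$ in general, and find that very little of that complex is needed. A \emph{pattern} will mean a knot $P\subset S^1\times D^2$ of wrapping number at least two; this excludes only constant operations and connected sums. Let $L_P=P\cup c$ be the associated link in $S^3$, where $c$ is a meridian of the solid torus. Let $x=x(P)$ be the Thurston norm, in the exterior of $L_P$, of the class of the punctured disk bounded by $c$. Then $x\geq1$, and $x$ has the opposite parity to the winding number.

The formula uses the invariants $\tau$ and $\epsilon$ (see \cite{Hom}), together with the following numbers. For $j\geq1$, delete from $\hfk(K)$ one generator with $(M,A)=(0,\tau(K))$, and let
\[\varphi_j(K)=\text{the largest value of $\delta+jA$ on what remains.}\]
Let $\varphi_0(K)$ be the largest value of $\delta$ on the intersection of two subspaces of $\hfk(K)$: the span of the targets of the vertical arrows, and the span of the targets of the horizontal arrows. An empty maximum is $-\infty$.

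\begin{theorem}\label{thm:main}
Let $P$ be a pattern, and let $j$ range over the nonnegative integers among $x,x-2,\dots$. There are constants $c_j$ and a function $t$, depending only on $P$ and taking values in $\Z\cup\{-\infty\}$, such that for every knot $K$,
\[\dmax(P(K))=\max\Big\{\,t\big(\tau(K),\epsilon(K)\big),\ \max_j\big(c_j+\varphi_j(K)\big)\Big\}.\]
The constant $c_x$ is finite, $t(0,0)=\dmax(P(U))$ for the unknot $U$, and $t(\tau,-1)$ is independent of $\tau$. Finally,
\[t(\tau,1)=\max_j\big(c_j(\tau)+(j-1)\tau\big),\]
where
\begin{itemize}
\item[-] $c_j(\tau)=c_j$ for $j\geq2$;
\item[-] $c_1(\tau)$ is constant for $\tau\gg0$ and for $\tau\ll0$;
\item[-] $c_0(\tau)=c_0$, except for at most one value of $\tau$, where it equals $c_0-1$.
\end{itemize}
\end{theorem}

The constants are read off from an immersed curve associated to $P$; see Section~\ref{ssec:constants}. Adding the formulas for $(P,K)$ and $(\overline P,\overline K)$ gives $\thi(P(K))$.

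\begin{corollary}\label{cor:depends}
If $P$ has even winding number, then $\thi(P(K))$ is determined by $P$, the bigraded group $\hfk(K)$, $\tau(K)$, and $\epsilon(K)$. For odd winding number the same holds outside of at most two values of the pair $(\tau(K),\epsilon(K))$.
\end{corollary}

The constants are controlled by $\hfl(L_P)$. Write $W_x(K)$ for the difference between the largest and smallest values of $\delta+xA$ on $\hfk(K)$.

\begin{theorem}\label{thm:link}
Suppose $x\geq2$. If $\epsilon(K)\neq0$, then
\[W_x(K)-x\ \leq\ \thi(P(K))\ \leq\ W_x(K)-x+\thi(L_P),\]
so that $\thi(P(K))=W_x(K)-x$ when $L_P$ is quasi-alternating. For every nontrivial $K$ we have $\thi(P(K))\geq(2g(K)-1)x$.
\end{theorem}

The patterns $Q_n$ have $x=2$, so the last inequality already contains the theorem of Petkova and Wong for nontrivial companions. Their calculations for three torus knots suffice to fix the constants, and hence $\thi(Q_n(K))$ for all $n$ and $K$.

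\begin{theorem}\label{thm:mazur}
For $Q_n$ we may take $c_0=0$ and $c_2=-n-2$, with $c_0(\tau)\neq c_0$ exactly when $n=2\tau-1$. For $\overline{Q_n}$ we may take $c_0(\tau)=c_0=1$ and $c_2=n$. In particular, if $\epsilon(K)=-1$, or if $\epsilon(K)=1$ and $n\neq2\tau(K)-1$, then
\begin{align*}
\thi(Q_n(K))={}&\max\{\dmax(K),\ \max(M+A)-n-2\}\\
&-\min\{\dmin(K)-1,\ \min(M+A)-n\},
\end{align*}
where the extremes of $M+A$ are taken over $\hfk(K)$.
\end{theorem}

The proofs use the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW1,HRW2}, and their idea of examining curves where they turn around a puncture. Looking for surviving generators in extremal gradings goes back to Hedden and Levine \cite{HL1}. Our main tool is a formula which computes the $\delta$-grading of an intersection point at any cusp of the universal cover, so that we are free to choose a convenient one.

\subsection*{Organization}
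Section~\ref{sec:prelim} recalls the bordered invariants. Section~\ref{sec:pairing} develops the grading formula and the properties of the two curves. Theorem~\ref{thm:main} and Corollary~\ref{cor:depends} are proved in Section~\ref{sec:thick}, and Theorems~\ref{thm:link} and~\ref{thm:mazur} in Section~\ref{sec:app}.

\section{Preliminaries on bordered Floer theory}\label{sec:prelim}

We work over $\F_2$, and follow \cite[Chapter 11]{LOT} for the torus algebra $\mathcal A$, its grading group $G$, and the central element $\lambda$.

Up to homotopy equivalence, a bounded type $D$ structure over $\mathcal A$ is a finite collection of immersed arcs and closed curves with local systems in the punctured torus. Its generators are the crossings with a vertical and a horizontal arc, and the homology of a morphism complex is the Floer homology of the curves. The same holds for $\Z$-graded structures in a covering space. See \cite[Theorem 4.3]{HKK} and \cite[Section 5]{KWZ1}, and \cite{HRW1} for closed curves.

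Call a component \emph{peripheral} if it can be homotoped into the puncture. Such a component pairs trivially with nonperipheral closed curves. We realize the latter as geodesics for the hyperbolic metric on the square punctured torus. The Floer homology of two collections of closed geodesics has a nonzero summand for each transverse crossing, and any other classes come from geodesics common to both collections.

Let $N_K$ be the type $D$ structure of the $0$-framed complement of $K$. It is graded by a set $G/\langle h_K\rangle$, and a generator $s$ of $\hfk(K)$ has
\begin{equation}\label{eq:lot}
\gr(s)=\lambda^{\delta(s)}\,(-\half;0,-1)^{A(s)}.
\end{equation}
The curve of $N_K$ is closed and displays the knot Floer complex over $\F_2[U,V]/(UV)$ \cite{HW,KWZ2}. We call its crossings with the vertical arc \emph{generators}; each stands for the fiber of a local system. They are joined on one side by the horizontal arrows and on the other by the vertical arrows. One further strand joins a generator $\eta_0$, which meets no horizontal arrow, to a generator $\xi_0$, which meets no vertical arrow. Writing $\tau=\tau(K)$ and $\epsilon=\epsilon(K)$, we have
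\[A(\xi_0)=\tau,\qquad A(\eta_0)=-\tau,\qquad \delta(\xi_0)=\delta(\eta_0)=-\tau.\]
If $\epsilon=1$ then $\xi_0$ and $\eta_0$ are targets of arrows, if $\epsilon=-1$ they are sources, and if $\epsilon=0$ they coincide. No component is peripheral, since the complex lifts to $\F_2[U,V]$.

For the pattern, choose a provincially admissible bordered diagram $\mathcal H_P$ for the solid torus with a free basepoint $z_0$ on the boundary, one additional pair of circles, and interior basepoints $w,z$ describing $P$. This is a bordered sutured diagram \cite{Zar} for the exterior of $L_P$, with two meridional sutures on $P$. To record $\delta$, we allow the domains which define the $G$-set grading to cover $w$ and $z$, and we subtract $n_w+n_z$ from their index. The provincial periodic domain then has trivial grading, so the stabilizer is generated by the grading $h_P$ of a meridional disk.

Tensoring with the type $A$ module of $\mathcal H_P$ is equivalent to taking morphisms from a type $D$ structure $N_P$, which has corresponding generators with the idempotents exchanged \cite{LOTmor}. By the pairing theorem,
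\begin{equation}\label{eq:pair}
H_*\mathrm{Mor}(N_P,N_K)\cong\hfk(P(K))\otimes\big(\F_{(1/2)}\oplus\F_{(-1/2)}\big)
\end{equation}
as relatively $\delta$-graded groups. The second factor comes from $z_0$.

\begin{lemma}
Every arc in the curve of $N_P$ is peripheral.
\end{lemma}

\begin{proof}
Let $\mathcal H_0$ be the genus one bordered diagram whose $\beta$-circle is parallel to the boundary, with an extra basepoint in the interior region. It has four generators. The three unblocked corner regions and their union give coefficient maps $D_3,D_2,D_1$ and $D_{123}$, so its curve is a small circle around the puncture.

In $\mathcal H_P\cup\mathcal H_0$, the component of the complement of the $\beta$-circles containing $z_0$ is planar and has no other basepoint. The corresponding component for the $\alpha$-circles contains the extra basepoint. So the suture at $z_0$ bounds a disk in one of $R_\pm$ and is essential in the other, and the sutured Floer homology vanishes \cite[Section 9]{Juh}. A nonperipheral arc would pair nontrivially with the small circle.
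\end{proof}

From now on we discard the peripheral components of $N_P$.

\section{The graded pairing}\label{sec:pairing}

\subsection{The gradings of intersection points}

Let $\Pi$ be the $\Z^2$-cover of the punctured torus, a plane with a lattice of \emph{pegs} removed. The homological component of the grading lifts the two curves to $\Pi$. We obtain $\Gamma_P$, which is invariant under vertical translation and is horizontally bounded, and $\Gamma_K$, which is invariant under horizontal translation.

The Maslov component grades these curves with respect to a line field on $\Pi$; compare \cite[Section 2]{HRW2}. Indeed, choosing an element of $G$ over each unit segment of the lattice makes the lifted algebra $\Z$-graded, and such gradings correspond to line fields \cite{HKK}. The identity $\lambda^2\gr(\rho_3)\gr(\rho_2)\gr(\rho_1)=\gr(\rho_{123})$ says that small circles around the pegs are gradable, so we take the line field tangent to them. Since the two translations generate the deck group, \eqref{eq:pair} is the graded Floer homology of $\Gamma_P$ and $\Gamma_K$.

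Let $\HH$ be the universal cover of $\Pi$. Each cusp $u\in\partial\HH$ lies over a peg. A \emph{segment} is a geodesic between two cusps which lifts a straight segment in $\Pi$, and an \emph{edge} is a vertical or horizontal segment. The letters $\alpha$ and $\beta$ will denote geodesics in $\HH$ lifting components of $\Gamma_P$ and $\Gamma_K$, respectively.

For an oriented segment $e$, let $\kappa(\gamma,e)$ be $0$, $1$ or $-1$ according as the geodesic $\gamma$ crosses $e$, lies to its left, or lies to its right. Order $\partial\HH\setminus\{u\}$ counterclockwise, and let $I(\gamma,u)$ be the interval in it bounded by the endpoints of $\gamma$.

\begin{lemma}\label{lem:grading}
There are standard coordinates $(a,h)$ on the plane, and numbers $\delta(\alpha,u)$ and $\delta(\beta,u)$, with the following properties. The numbers are invariant under all lifts of the vertical translations and of the horizontal translations, respectively. For a segment $e$ from $u$ to $v$,
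\begin{align}
\delta(\alpha,v)-\delta(\alpha,u)&=-2\textstyle\int_e a\,dh+\kappa(\alpha,e),\label{eq:ta}\\
\delta(\beta,v)-\delta(\beta,u)&=-2\textstyle\int_e h\,da-\kappa(\beta,e).\label{eq:tb}
\end{align}
Put $f_\beta(u)=\delta(\beta,u)+2a(u)h(u)$. If $\alpha$ crosses $\beta$, then for every cusp $u$ the grading of the crossing is
\begin{equation}\label{eq:gr}
\delta(\alpha,\beta)=\delta(\alpha,u)+f_\beta(u)\pm\half,
\end{equation}
with the plus sign exactly when $I(\beta,u)$ begins before $I(\alpha,u)$. If $\alpha=\beta$, any resulting classes lie in these two gradings.
\end{lemma}

\begin{proof}
A grading of $\gamma$ lifts the angle from the line field to $\gamma$, in units of $\pi$, to a real function $\theta_\gamma$. With the plane suitably oriented, a crossing has grading $\half-\lceil\theta_\beta-\theta_\alpha\rceil$, up to an overall constant. Fix gradings of the small circles. For each cusp $u$ these determine a function $\theta_u$ on $\HH$ which grades the horocycles centered at $u$. Let $D(\gamma,u)$ be the integer $\theta_\gamma-\theta_u$ at the point where $\gamma$ is tangent to such a horocycle. In the upper half-plane with $u=\infty$, a comparison of the slopes of two semicircles gives
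\[\delta(\alpha,\beta)=D(\alpha,u)-D(\beta,u)\pm\half,\]
with the stated sign. When $\alpha=\beta$, a small perturbation gives crossings of both signs.

Now put $u=0$ and $v=\infty$, and let $\omega(e)$ be the value of $\theta_u-\theta_v$ along $e$. At a point of argument $\psi$ we have $\theta_u-\theta_v=\omega(e)+2\psi/\pi-1$. Hence
\[D(\gamma,v)-D(\gamma,u)=\omega(e)+\kappa(\gamma,e):\]
by continuity it is enough to check this on the unit semicircle and on one tiny semicircle on each side of $e$.

Sum this identity counterclockwise around a lattice triangle of area $\half$, with $\gamma$ outside the triangle. The values of $\kappa$ add to $1$, so those of $\omega$ add to $-1$. Such triangles fill every loop of segments, so $\omega+2\int a\,dh$ is a coboundary. After adding to $D$ a real function of the peg, which does not affect $D(\alpha,u)-D(\beta,u)$, we have $\omega=-2\int a\,dh$. Set $\delta(\alpha,u)=D(\alpha,u)$ and $f_\beta(u)=-D(\beta,u)$. This gives \eqref{eq:ta}--\eqref{eq:gr}.

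By \eqref{eq:ta}, the unit vertical translation changes all $\delta(\alpha,u)$ by one constant, and this constant vanishes for a unique choice of the origin of $a$. The origin of $h$ is chosen in the same way using \eqref{eq:tb}.
\end{proof}

The vertical edges cut $\HH$ into \emph{strips}. Each lies over the region between two columns $a=b\pm\half$, and has a top end and a bottom end in $\partial\HH$. We call it \emph{central} if $b=0$. The height of a vertical edge is that of its midpoint.

A geodesic crossing a vertical edge has an \emph{east arc} and a \emph{west arc} in the adjacent strips. An arc joining the two sides of its strip is a \emph{pass}, and its \emph{rise} is the height of its east edge minus that of its west edge. Any other arc is \emph{returning}. Seen from one of its ends, it \emph{turns up} or \emph{turns down}. The cusps between its two ends are its \emph{corners}, and their number is its \emph{length}.

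\begin{lemma}\label{lem:norm}
After a rotation by $\pi$ if necessary, and the addition of constants, the following hold.
\begin{enumerate}
\item[(a)] A generator $s$ lies on an edge of height $A(s)$, and $\delta(\beta,u)=\delta(s)$ at both cusps of this edge. Horizontal arrows are returning east arcs directed upward, and vertical arrows are returning west arcs directed downward.
\item[(b)] A crossing of $\alpha$ with a horizontal edge gives a nonzero class in $\hfl(L_P)$. Its Alexander grading $A_c$ along $c$ is, up to sign, the value of $a$ at the midpoint of the edge. Its $\delta$-grading is, up to an overall constant, the value of $\delta(\alpha,u)$ at either cusp.
\item[(c)] Formula \eqref{eq:gr} gives the absolute grading on \eqref{eq:pair}, for all $K$ at once.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $(-\half;0,-1)$ acts as a graded vertical translation. So by \eqref{eq:lot}, after a possible rotation, $s$ has height $A(s)+C_0$ and $\delta(\beta,u)=\delta(s)+C_1A(s)+C_2$, where $C_1$ does not depend on $K$. Applying \eqref{eq:tb} to an arrow of length one gives $C_1=0$. Applying it to the pass from $\eta_0$ to $\xi_0$ gives $C_0=0$. Then $C_2$ is independent of $K$, and we absorb it into $\delta(\alpha,\cdot)$. By \eqref{eq:tb}, $\delta$ increases by $\ell-1$ up an east arc of length $\ell$, which identifies the side of the horizontal arrows.

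(b) The generators of $\mathcal H_P$ occupying the $\alpha$-arc which is a meridian of $c$ form a complex computing $\hfl(L_P)$. The index formula shows that a domain from $\mathbf y$ to $\mathbf y'$ between such generators has grading $\lambda^{\delta(\mathbf y')-\delta(\mathbf y)}k^{A_c(\mathbf y')-A_c(\mathbf y)}$, for a fixed $k\in G$. The Maslov component of $h_P$, based at $\mathbf y$, is the negative of
\[e(\mathcal D)+2n_{\mathbf y}(\mathcal D)-n_w(\mathcal D)-n_z(\mathcal D),\]
where $\mathcal D$ is the periodic domain of the meridional disk. This expression is $\pm2A_c(\mathbf y)$ plus a universal constant. To see this, average the first Chern class formulas for the knot $c$ (see \cite{HL2}) obtained by forgetting $z$ and by forgetting $w$; the two Alexander gradings involved are $A_c\pm\half\mathrm{lk}(P,c)$ \cite{OSlink}. Thus the $G$-set grading is expressed in terms of $(\delta,A_c)$ by the same formulas as for a knot complement with no interior basepoints. For a knot complement the claim is (a) with the axes interchanged.

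(c) By (a) and \eqref{eq:tb}, if $\beta$ passes across a central strip, then on the cusps of that strip
\begin{equation}\label{eq:central}
f_\beta=\begin{cases}-\half&\text{below $\xi_0$ on the east side and above $\eta_0$ on the west side,}\\ \phantom{-}\half&\text{elsewhere.}\end{cases}
\end{equation}
So the crossing of $\Gamma_K$ with a graded vertical line in that strip has a grading independent of $K$. Now $\delta$ is the mean of the two Maslov gradings obtained by forgetting $z$ or $w$. Each is normalized by the Floer homology of $S^3$, that is, by pairing $\Gamma_K$ with the curve of the solid torus, which consists of such vertical lines. The normalizing shift is therefore independent of $K$, and we absorb it into $\delta(\alpha,\cdot)$.
\end{proof}

Rotation by $\pi$ preserves \eqref{eq:ta}--\eqref{eq:gr}. By the conjugation symmetry of the knot Floer complex, it also preserves $\Gamma_K$ and exchanges $\xi_0$ with $\eta_0$. We will often rotate both curves so as to work where $a\geq0$.

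To compare intervals, we divide $\partial\HH\setminus\{u\}$ into \emph{sectors} at the ends of the strips incident to $u$. If $u$ is the upper cusp of a vertical edge $e$, the sector containing the lower cusp is denoted $S(e)$. If $u$ is the lower cusp, the sector containing the upper one is $N(e)$. The remaining sectors face the adjacent columns, and the types recur in the order
\[\dots,S,E,N,W,S,E,N,W,\dots\]
An $E$ sector is traversed from bottom to top, and a $W$ sector from top to bottom. An arc of a geodesic at $e$ turns down exactly when the corresponding endpoint lies in $S(e)$, and up exactly when it lies in $N(e)$. Lifts of distinct closed geodesics share no endpoint, so $\alpha$ or $\beta$ can end at the end of a strip only if it is a vertical line.

Given $(\alpha,u)$ and $(\beta,v)$, we may translate $\alpha$ vertically and $\beta$ horizontally so that $u=v$. We may then \emph{shift} $I(\beta,u)$ by any multiple of four sectors, using the deck transformations fixing $u$. Whenever the intervals overlap without being nested, we obtain a nonzero class in the grading \eqref{eq:gr}.

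\subsection{The curve of the companion}

Call a generator a \emph{cap} if both of its arcs turn down, and a \emph{sink} if its east arc turns down and its west arc turns up. Thus $\varphi_0(K)$ is the largest $\delta$-grading of a sink. For $j\geq1$, the quantity $\delta+jA$ increases by
\begin{equation}\label{eq:up}
j\ell\pm(\ell-1)\geq j
\end{equation}
up any returning arc of length $\ell$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] At the lower cusp of a cap, the interval of $\beta$ runs from an $S$ sector to the next $S$ sector.
\item[(b)] If $\epsilon=1$, it runs from $S$ to the next $W$ at the lower cusp of $\xi_0$, and from $N$ to the next $E$ at the upper cusp of $\eta_0$. If $\epsilon=-1$, it runs from $E$ to the next $S$ at the lower cusp of $\eta_0$.
\item[(c)] If $s$ is an end of a returning arc, then either $\delta(s)\leq\varphi_0(K)$, or $\epsilon=1$ and $\delta(s)\leq-\tau$.
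\end{enumerate}
\end{lemma}

\begin{proof}
Consider a returning arc of length one with upper end $s$ and lower end $s'$. We claim that if the other arc at $s$ turns down, then so does the other arc at $s'$; and if the other arc at $s'$ turns up, then so does the other arc at $s$.

By duality and the symmetry between $U$ and $V$, it suffices to treat a horizontal arrow $s'\to Us$, where $s$ is the source of a vertical arrow. Suppose $s'$ is not such a source. In the complex over $\F_2[U,V]$ we then have $\partial s'=Uy$ with $y\equiv s \pmod V$, and so $\partial y=0$. But modulo $U$, the differential is injective on the span of the sources of vertical arrows and kills the other generators, and $y$ has a nonzero component in that span. This proves the claim.

Parts (a) and (b) are immediate for arcs of length at least two. For an arc of length one, they ask that the following arc continue in the same vertical direction. This follows from the claim, and in (b) also from the fact that only $\xi_0$ has a pass to the west and only $\eta_0$ has a pass to the east.

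For (c), follow arrows starting from $s$. An arrow of length $\ell$ raises $\delta$ by $\ell-1$. An infinite directed path would eventually use only arrows of length one and wind around a single peg, which is impossible. So the path ends at a sink, or at $\xi_0$ or $\eta_0$ with $\epsilon=1$.
\end{proof}

\subsection{The curve of the pattern}

If $\alpha$ crosses a vertical edge $e$ in column $a$, let $\delta(\alpha,e)$ be the mean of the values of $\delta(\alpha,\cdot)$ at its cusps. The value at the upper cusp is $\delta(\alpha,e)-a$. For a returning arc of length $\ell$, and for a pass of rise $r$ in the strip centered at $b$, equation \eqref{eq:ta} gives
\begin{align}
\delta(\alpha,e_{\rm lower})-\delta(\alpha,e_{\rm upper})&=2a\ell\pm(\ell-1),\label{eq:ret}\\
\delta(\alpha,e_{\rm east})-\delta(\alpha,e_{\rm west})&=-2br.\label{eq:pass}
\end{align}
The plus sign in \eqref{eq:ret} is for east arcs.

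If $\alpha$ crosses no vertical edge, it is a vertical line. By periodicity and \eqref{eq:ta} it lies in a central strip, and $\delta(\alpha,u)$ takes a single value $\delta(\alpha)$ on the cusps of that strip. By \eqref{eq:central}, its crossing with $\Gamma_K$ has grading $\delta(\alpha)$.

Let $p_-$ and $p_+$ be the extreme values of $\delta(\alpha,u)$ at the cusps of horizontal edges crossed by $\alpha$, over all $\alpha$. Lemma~\ref{lem:norm}(b) gives $p_+-p_-\leq\thi(L_P)$.

\begin{lemma}\label{lem:range}
The columns lie at $a\in x/2+\Z$. If $\alpha$ crosses a vertical edge $e$ in column $a$, then
\[|a|\leq x/2\qquad\text{and}\qquad p_--x/2\leq\delta(\alpha,e)\leq p_++x/2.\]
There is such a crossing with $a=x/2$.
\end{lemma}

\begin{proof}
The extreme values of $A_c$ on $\hfl(L_P)$ are $\pm(x+1)/2$ \cite{OSnorm}, which locates the columns. Follow $\alpha$ eastward from $e$ to the first horizontal edge it crosses. Let $b$ be the abscissa of its midpoint and $u$ one of its cusps. Then $a\leq b-\half\leq x/2$, and likewise $a\geq-x/2$. By \eqref{eq:ta}, $\delta(\alpha,e)=\delta(\alpha,u)\pm(b-\half)$, which gives the bounds.

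For the last claim, glue a trefoil exterior to the exterior of $L_P$, matching its longitude with that of $c$ and its meridian with that of $c$. The punctured disk and the Seifert surface combine into a class of Thurston norm $x+1$, since the norm is additive along incompressible tori \cite{EN}. For an irreducible balanced sutured manifold with toroidal boundary, the width of the support of sutured Floer homology equals the sutured Thurston norm \cite[Theorem 4]{FJR}. So the width here is at least $x+1$.

The lifts of the trefoil curve now lie near pairs of columns $b\pm\half$, and $b$ records the evaluation of the $\mathrm{Spin}^c$ structure on this class. A lift can pair nontrivially with $\Gamma_P$ only if $b=0$, or if $b$ is within $\half$ of the range of columns crossed by $\Gamma_P$. That range must therefore be all of $[-x/2,x/2]$.
\end{proof}

For $a\geq0$, let $d(a)$ be the largest value of $\delta(\alpha,e)$ over crossings in the columns $\pm a$. A crossing attaining it is \emph{maximal}. After rotating, we may assume that one lies in column $a$.

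\begin{lemma}\label{lem:P}
Suppose column $a>0$ contains a maximal crossing. Then it contains one, $(\alpha,e)$, with upper cusp $u$, such that $I(\alpha,u)$ contains $S(e)$ and begins in one of the three sectors $E,N,W$ preceding $S(e)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ret}, neither arc at a maximal crossing turns down, so $I(\alpha,u)\supset S(e)$. Suppose the interval begins in a sector $S(e')$. Then $\alpha$ crosses the upward edge at $u$ that follows $e'$, where its value is $d(a)-2a$, and turns down on the east. If this arc has length at least two, then \eqref{eq:ret} contradicts maximality. If it has length one, then $(\alpha,e')$ is maximal, so $I(\alpha,u)\supset S(e')$, again a contradiction. It remains to replace $e$ by the edge of the first $S$ sector contained in $I(\alpha,u)$.
\end{proof}

\section{$\delta$-thickness of $P(K)$}\label{sec:thick}

\subsection{The constants}\label{ssec:constants}

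Define
\[c_j=d(j/2)-j.\]
By Lemma~\ref{lem:range}, only the indices in Theorem~\ref{thm:main} occur, and $c_x$ is finite. Let $t(\tau,-1)$ be the largest value of $\delta(\alpha)-\half$ over the vertical lines $\alpha$.

If $x$ is even, call a crossing in column $0$ \emph{$r$-straight} if both of its arcs are passes of rise $r$. Put $c_0(\tau)=c_0-1$ if every maximal crossing in column $0$ is $(2\tau-1)$-straight, and $c_0(\tau)=c_0$ otherwise.

If $x$ is odd, let $\beta_\tau$ be the following geodesic. It starts at the top end of a strip with $b=-1$, crosses a central strip from height $-\tau$ to height $\tau$, and finishes at the bottom end of the next strip $R$. Grade it by \eqref{eq:central}, and let $c_1(\tau)+\half$ be the largest grading of a crossing of some $\alpha$ with $\beta_\tau$.

These gradings are bounded above: $f_{\beta_\tau}$ decreases down the west side of $R$, and up to rotation any such $\alpha$ meets the central strip or that part of the boundary of $R$. Once $|\tau|$ is large compared with the heights of the arcs of $\Gamma_P$, no arc in the central strip comes near both ends of the pass. Since \eqref{eq:central} does not involve $\tau$, the set of gradings then depends only on the sign of $\tau$. So $c_1(\tau)$ is eventually constant in each direction.

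Throughout this section, $\mu=\dmax(P(K))+\half$ denotes the top grading of \eqref{eq:pair}. For $a\geq0$ and a generator $s$, put
\[m(a,s)=c_{2a}+\delta(s)+2aA(s)+\half.\]
This is the value of \eqref{eq:gr}, with the plus sign, when the upper cusp of a maximal crossing in column $a$ is identified with the lower cusp of $s$.

\subsection{Upper bounds}

Suppose $\beta$ is not the horizontal line that occurs when $\epsilon=0$. List the corners of its returning arcs in order along $\beta$. Consecutive corners are equal, or are joined by a vertical edge, or lie at the two ends of a pass. The sequence converges to the endpoints of $\beta$. So any $\alpha$ crossing $\beta$ separates two consecutive corners.

\begin{lemma}\label{lem:upper}
Suppose $\alpha$ crosses $\beta$ and separates two consecutive corners which are not the ends of a pass across a central strip. After a possible rotation, one of these corners lies in a column $a\geq0$, on a returning arc with an end $s$ such that $\delta(\alpha,\beta)\leq m(a,s)$. If $\alpha=\beta$, the same bound holds with some generator $s$ on $\beta$.
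\end{lemma}

\begin{proof}
Let $v$ be a corner in a column $a\geq0$. By \eqref{eq:tb}, $f_\beta(v)\leq\delta(s)+2aA(s)-a$ for an end $s$ of its arc; when $a>0$ this is the upper end. Suppose $\alpha$ crosses a vertical edge $e$ in the same column, whose upper cusp $u$ has $f_\beta(u)\leq f_\beta(v)$. Then
\begin{equation}\label{eq:bound}
\delta(\alpha,\beta)\leq\delta(\alpha,e)-a+f_\beta(u)+\half\leq m(a,s).
\end{equation}
If the two corners are joined by a vertical edge, take that edge for $e$. If $\alpha=\beta$, take the lower end of any returning arc.

Otherwise the corners $v_0,v_1$ lie on the west and east sides of a strip, and we may assume $b\geq\half$. Since $\alpha$ separates them, it crosses an edge $e$ of this strip below $v_0$ or below $v_1$. Moving up either side, $f_\beta$ increases by $2b$ along each edge not crossed by $\beta$, and by $2a\geq0$ along the edge that is crossed. So \eqref{eq:bound} applies to $e$.
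\end{proof}

If instead $\alpha$ separates the corners at the ends of a central pass, then $\alpha$ is vertical, or after a rotation it crosses the east side of that strip. In the second case \eqref{eq:central} gives
\begin{equation}\label{eq:cbound}
\delta(\alpha,\beta)\leq d(\half)+\half\leq m(\half,s)\qquad\text{whenever }M(s)\geq1.
\end{equation}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
We have $\mu\geq m(a,s)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $a>0$ and $s$ is a cap, or $a=0$ and $s$ is a sink;
\item[(b)] $\epsilon=-1$ and $a>0$;
\item[(c)] $\epsilon=1$ and $a\geq1$;
\item[(d)] $\epsilon=1$, $a=\half$ and $s\neq\xi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d(a)$ is finite. For $a>0$, take $\alpha,e,u$ from Lemma~\ref{lem:P}.

(a) For a cap, shift the interval of Lemma~\ref{lem:K}(a) so that it ends in $S(e)$. This gives a crossing in grading $m(a,s)$.

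Now let $a=0$. At a maximal crossing, an east arc turning down or a west arc turning up has length one by \eqref{eq:ret}, and leads to another maximal crossing. Following such arcs winds around a single peg, so the process stops. We reach a maximal crossing at which
\begin{equation}\label{eq:star}
\text{the east arc does not turn down and the west arc does not turn up.}
\end{equation}
Place a sink on the same edge. Then $\alpha$ ends above $\beta$ on the east and below it on the west, so they cross. At the lower cusp the sign in \eqref{eq:gr} is positive.

(b) Choose $a>0$ and $s$ to maximize $m(a,s)$. By \eqref{eq:up} no arc at $s$ turns up, so $s$ is a cap or $s=\eta_0$. By (a) we may assume the latter. Then $\tau\leq-1$, since $\xi_0$ has the same $\delta$-grading and is not a maximizer.

Shift the interval of Lemma~\ref{lem:K}(b) so that it ends in $S(e)$. If it begins before $I(\alpha,u)$, we are done. Otherwise $\alpha$ crosses the edge of $\eta_0$, where its value is $d(a)-2a$, and passes to the east with rise at most $2\tau\leq-2$. Then $d(a+1)>d(a)$ by \eqref{eq:pass}, so $m(a+1,\eta_0)>m(a,\eta_0)$. This contradicts our choice.

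(c) Choose $s$ to maximize $m(a,s)$. As in (b), we may assume $s=\xi_0$ and $\tau\geq1$. Let $J$ and $J'$ be the intervals of Lemma~\ref{lem:K}(b) at $\xi_0$ and $\eta_0$. Shift $J$ so that it ends in the $W$ sector just before $S(e)$. If it ends after $I(\alpha,u)$ begins, we are done. Otherwise the west arc of $\alpha$ at $e$ is a pass from an edge $e'$, of rise at least $2\tau-1$. By \eqref{eq:pass}, both cusps $u'$ of $e'$ satisfy
\[\delta(\alpha,u')\geq d(a)+(2a-1)(2\tau-1)-(a-1).\]
The west arc at $e'$ cannot turn both up and down. So for one of these cusps, $I(\alpha,u')$ contains a whole sector $S(e')$ or $N(e')$.

At $u'$, the shifts of $J$ and $J'$ form a chain. One begins in each $S$ or $N$ sector, and each ends after the next one begins. The last to begin inside $I(\alpha,u')$ therefore ends outside it, and gives a crossing. There $\delta(\beta,u')=-\tau$ and $|h(u')|=\tau-\half$, so its grading is at least
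\[\delta(\alpha,u')-\tau-(a-1)(2\tau-1)-\half\ \geq\ d(a)-2a-\tau+2a\tau+\half=m(a,\xi_0).\]

(d) Here $\delta+2aA=M$. Let $y$ be the source of the horizontal arrow into $\xi_0$, so that $M(y)\leq-1$. Consider the generators maximizing $M$ among those other than $\xi_0$. By \eqref{eq:up}, any such generator other than $y$ is a cap. So we may assume that $y$ is the only one, and then its west arc turns down.

At the lower cusp of $y$, the interval $J''$ of $\beta$ begins in $N$ and ends in the next $S$ or $E$. For otherwise the west arc would have length one and be followed by an east arc turning up, to a generator other than $y$ and $\xi_0$ with $M\geq M(y)$.

If $I(\alpha,u)$ begins in $E$ or $N$, a shift of $J$ gives a crossing in grading $m(\half,\xi_0)$. If it begins in $W$ and ends in the next $E$, the shift of $J$ beginning in $S(e)$ gives one in grading $m(\half,\xi_0)-1$. If it begins in $W$ and ends later, a shift of $J''$ gives one in grading $m(\half,y)$. All three numbers are at least $m(\half,y)$.
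\end{proof}

\subsection{The formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be the right-hand side of the formula plus $\half$. We must show that $\mu=\Delta$.

\smallskip
\noindent\textbf{Case 1:} $\epsilon=0$. The horizontal component of $\Gamma_K$ is $\Gamma_U$, and its contribution has top grading $t(0,0)+\half$. Lemmas~\ref{lem:upper} and~\ref{lem:K}(c) bound the other contributions by $\Delta$. For $j\geq1$, a finite $\varphi_j(K)$ is attained at a cap by \eqref{eq:up}. So Lemma~\ref{lem:lower}(a) gives $\mu\geq\Delta$.

\smallskip
\noindent\textbf{Case 2:} $\epsilon=-1$. The contribution of the vertical lines has top grading $t(\tau,-1)+\half$. With Lemma~\ref{lem:lower}(a) and (b), this gives $\mu\geq\Delta$. The east arc at $\xi_0$ turns up, to a generator with $M\geq1$. So deleting $\xi_0$ does not change the maximum of $\delta+jA$ for $j\geq1$, and \eqref{eq:cbound} applies. Together with Lemmas~\ref{lem:upper} and~\ref{lem:K}(c), this gives $\mu\leq\Delta$.

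\smallskip
\noindent\textbf{Case 3:} $\epsilon=1$ and $x$ is even. There is no central strip. For $\mu\geq\Delta$, Lemma~\ref{lem:lower}(a) and (c) leave only the inequality $\mu\geq c_0(\tau)-\tau+\half$, and we may assume $c_0$ is finite.

Suppose every maximal crossing in column $0$ is $(2\tau-1)$-straight. At the upper cusp of such a crossing, $I(\alpha,u)$ runs from $W$ to the next $E$. A shift of the interval at $\xi_0$ then gives a crossing in grading $m(0,\xi_0)-1$, as required.

Otherwise, start the process in Lemma~\ref{lem:lower}(a) at a maximal crossing which is not $(2\tau-1)$-straight. It ends at a maximal crossing which satisfies \eqref{eq:star} and is still not $(2\tau-1)$-straight. After a rotation, its west arc is not a pass of rise $2\tau-1$. Place $\xi_0$ on the same edge, so that $\alpha$ ends above $\beta$ on the east. If it ends below $\beta$ on the west, we get a crossing in grading $m(0,\xi_0)$. If not, its west arc is a pass of rise at most $2\tau-2$, or a pass of rise $2\tau$ followed by an arc turning up. In both cases \eqref{eq:ret} and \eqref{eq:pass} give $d(1)\geq d(0)-2\tau+2$. Then $\mu\geq m(1,\xi_0)\geq m(0,\xi_0)$ by Lemma~\ref{lem:lower}(c).

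For $\mu\leq\Delta$, Lemmas~\ref{lem:upper} and~\ref{lem:K}(c) leave one possibility to exclude. It is that $c_0(\tau)=c_0-1$, that $\dmax(K)=-\tau>\varphi_0(K)$, and that some class in grading $m(0,\xi_0)$ gives equality in \eqref{eq:bound} with $a=0$. The crossing $(\alpha,e)$ used there is then maximal, hence $(2\tau-1)$-straight. In particular $\alpha\neq\beta$, since the horizontally bounded components of $\Gamma_K$ have no passes.

If $e$ joins two corners, then \eqref{eq:gr} forces $\delta(\beta,\cdot)=-\tau$ at both of them. So $\beta$ crosses $e$, at a generator whose arcs turn in opposite directions. It is not a sink, so its east arc turns up. The sign in \eqref{eq:gr} at the lower cusp is then negative, a contradiction.

If instead $e$ lies below the corner $v_0$ of a pass, it has height at most $-\tau$. Then $\alpha$ leaves the strip at height at most $\tau-1$, which is below $v_1$. So $\alpha$ does not separate $v_0$ from $v_1$, again a contradiction.

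\smallskip
\noindent\textbf{Case 4:} $\epsilon=1$ and $x$ is odd. Lemma~\ref{lem:upper} bounds the contributions of the closed components of $\Gamma_K$ by $\Delta$. Any other $\beta$ crosses exactly one central strip, and we place $\beta_\tau$ so that it shares this pass. Number the west edges of $R$ downward as $e_k$, with $\xi_0$ on $e_0$. The source $y$ of the arrow into $\xi_0$ lies on $e_\ell$ for some $\ell\geq1$.

Let $Z\subset S(e_1)$ be the interval from the east endpoint of $\beta$ to that of $\beta_\tau$, and let $Z'$ be its rotated counterpart on the west. If $\alpha$ has no endpoint in $Z\cup Z'$, then it crosses $\beta$ exactly when it crosses $\beta_\tau$. In that case the two gradings agree, by \eqref{eq:gr} at the lower cusp of $e_0$. Up to rotation, it remains to consider geodesics $\alpha$ with exactly one endpoint in $Z$.

Suppose such an $\alpha$ crosses $\beta$. Join the two ends of $Z$ by the sequence of cusps which climbs the west side of $R$ from its bottom end to the lower cusp of $e_\ell$, and then follows the corners of $\beta$ beyond $y$. Then $\alpha$ separates two consecutive terms. On the first part of the sequence we have $f_\beta\leq M(y)-\half$. The second part has no central pass, and its returning arcs in column $\half$ do not meet $\xi_0$. So \eqref{eq:bound} and Lemma~\ref{lem:upper} give $\delta(\alpha,\beta)\leq m(a,s)$, with $a\geq\frac32$ or $s\neq\xi_0$. This proves $\mu\leq\Delta$.

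For the reverse inequality, Lemma~\ref{lem:lower}(c) and (d) leave only $\mu\geq c_1(\tau)+\half$. Let $\alpha$ cross $\beta_\tau$ in this grading. We may assume it has an endpoint in $Z$. Its arc in $R$ then joins some $e_k$ with $k\geq\ell$ either to the east side of $R$ or to some $e_i$ with $i\leq0$.

If $k\geq2$, translate $\alpha$ one unit up along $R$. It still crosses $\beta_\tau$, and $f_{\beta_\tau}$ is larger by $2$ at the upper cusp of $e_{k-1}$ than at that of $e_k$. By \eqref{eq:gr} the grading increases, which is impossible. So $k=\ell=1$ and $M(y)=-1$. Since the endpoint of $\alpha$ lies in $S(e_1)$, its west arc at $e_1$ turns down, and $\delta(\alpha,e_1)\leq d(\half)-1$. Therefore
\[c_1(\tau)+\half\ \leq\ \delta(\alpha,e_1)-\half\ \leq\ d(\half)-\tfrac32=m(\half,y)\ \leq\ \mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:depends}]
For $j\geq1$, the number $\varphi_j(K)$ is determined by $\hfk(K)$ and $\tau$. The index $j=0$ occurs only for odd winding number. By Lemma~\ref{lem:K}(c), $\varphi_0(K)=\dmax(K)$ if $\epsilon=-1$, while if $\epsilon=0$ it is the largest $\delta$-grading left after deleting $\xi_0$. If $\epsilon=1$ and $c_0(\tau)=c_0$, the two terms with $j=0$ combine to give $c_0+\dmax(K)$. This leaves at most one exceptional pair $(\tau,\epsilon)$ for $P$, and one for $\overline P$.
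\end{proof}

\section{Applications}\label{sec:app}

Reflecting in the horizontal axis and negating all gradings preserves \eqref{eq:ta}--\eqref{eq:gr}, and takes $\Gamma_K$ to $\Gamma_{\overline K}$. So we may use the reflection of $\Gamma_P$ to compute constants $\bar c_j$ for $\overline P$. Thus $-\bar c_j-j$ is the smallest value of $\delta(\alpha,e)$ in the columns $\pm j/2$. The east arc at a crossing in column $x/2$ must return, so \eqref{eq:ret} gives
\begin{equation}\label{eq:cx}
c_x+\bar c_x\geq-x.
\end{equation}

\subsection{Bounds from the pattern link}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Suppose $\epsilon\neq0$, and let $\Phi$ be the maximum of $\delta+xA$ on all of $\hfk(K)$. Lemma~\ref{lem:lower}(b) and (c) give $\dmax(P(K))\geq c_x+\Phi$. Adding the mirror inequality and using \eqref{eq:cx} gives the lower bound.

The genus bound follows, since $W_x(K)\geq2g(K)x$ by the symmetry of $\hfk(K)$. If $\epsilon=0$ and $K$ is nontrivial, the deleted generator has $A=0$. So $\varphi_x(K)+\varphi_x(\overline K)\geq2g(K)x$, and the genus bound follows from Theorem~\ref{thm:main} and \eqref{eq:cx}.

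For the upper bound, we first check that every generator $s$ satisfies
\begin{equation}\label{eq:dom}
\delta(s)+jA(s)-j\leq\Phi-x\qquad(0\leq j\leq x).
\end{equation}
If $A(s)\neq0$, the left side is at most $\delta(s)+x|A(s)|-x$, and we use the symmetry of $\hfk(K)$. If $A(s)=0$, then $s$ or its rotation has an arc turning up, so $\Phi\geq\delta(s)+x$ by \eqref{eq:up}.

Put $B=p_++\Phi-x/2+\half$. By \eqref{eq:dom} and Lemma~\ref{lem:range}, every $m(a,s)$ is at most $B$. Taking $s=\xi_0$ and $j=1$ in \eqref{eq:dom} shows that also $p_+\leq B$.

We claim that $\mu\leq B$. By Lemma~\ref{lem:upper}, it suffices to consider an $\alpha$ separating the corners $v_0,v_1$ of a central pass. A vertical line contributes $\delta(\alpha)\leq p_+$. Otherwise \eqref{eq:cbound} applies unless $\epsilon=1$ and $\tau\geq1$, since in all other cases an arc at $\xi_0$ or $\eta_0$ turns up to a generator with $M\geq1$.

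In the remaining case, join $v_0$ to $v_1$ by a horizontal edge followed by vertical edges up the east side. By \eqref{eq:central}, $f_\beta=-\half$ along this path. If $\alpha$ crosses the horizontal edge, then $\delta(\alpha,\beta)\leq p_+$. If it crosses a vertical one, then $\delta(\alpha,\beta)\leq m(\half,\xi_0)$. This proves the claim.

Thus $\dmax(P(K))\leq p_++\Phi-x/2$. Adding the mirror inequality gives $\thi(P(K))\leq p_+-p_-+W_x(K)-x$.
\end{proof}

\subsection{Twisted Mazur patterns}

\begin{proof}[Proof of Theorem~\ref{thm:mazur}]
The pattern $Q_n$ has winding number $1$ and wrapping number $3$, so $x=2$. A change of framing shears the curves \cite{HRW1}, and we may take $\Gamma_{Q_n}$ to be the image of $\Gamma_{Q_0}$ under $(a,h)\mapsto(a,h+na)$. This adds $n$ to each rise. By \eqref{eq:ta} it adds $-na^2$ to $\delta(\alpha,u)$, up to a constant. So the numbers $c_2+\bar c_2$, $c_0-c_2-n$ and $\bar c_0-\bar c_2+n$ do not depend on $n$.

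Both $T_{2,5}$ and its mirror have sinks, so Theorem~\ref{thm:main} gives
\[\thi(Q_n(T_{2,5}))=\max\{c_2+4,c_0\}+\max\{\bar c_2+4,\bar c_0\}.\]
By \cite[Proposition 6.1.1]{PW} this equals $6+\max\{0,n-2\}+\max\{0,-n-3\}$. There are two ways to match the break points, giving $c_2+\bar c_2=-2$ or $-7$, and \eqref{eq:cx} excludes the second. Hence
\[c_2+\bar c_2=-2,\qquad c_0-c_2=n+2,\qquad \bar c_0-\bar c_2=1-n.\]

If there were no exceptional values of $\tau$, both trefoils would have satellites of thickness $2+\max\{0,n\}+\max\{0,-n-1\}$. By the same proposition, this is correct except for the right-handed trefoil with $n=1$. So the maximal crossings in column $0$ are $1$-straight for $Q_1$, and therefore $n$-straight for $Q_n$.

Suppose the maximal crossings in column $0$ for $\overline{Q_n}$ are all $r$-straight. Lowering $\bar c_0(\tau)$ at $2\tau-1=r$ affects $t$ only if $\bar c_0-\bar c_2>r+1$, a condition independent of $n$. If it held, then choosing $n$ with $r=1$ would give an exception for the left-handed trefoil. So we may take $\bar c_0(\tau)=\bar c_0$ for all $\tau$.

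It remains to fix the absolute grading. For the right-handed trefoil, the relative Alexander gradings in \cite[Section 5]{PW} are centered at $n+2$. The tables in \cite[Section 6.1]{PW} then give $\dmax(Q_n(T_{2,3}))=-n-1$ for $n\leq1$, and $-1$ for $n\geq2$. This forces $c_0=0$. The displayed formula follows as in the proof of Corollary~\ref{cor:depends}.
\end{proof}

\begin{remark*}
Theorem~\ref{thm:mazur} agrees with \cite[Proposition 6.2.1]{PW} for the companions treated there which have positive L-space surgeries. For their mirrors it can differ from the value stated there. For the mirror of $T_{3,4}$ and large $n$ it gives $n+6$ rather than $n+7$. The gradings and differentials in \cite[Section 3]{PW} confirm this: the surviving relative $\delta$-gradings run from $-1$ to $n+5$.
\end{remark*}

\begin{thebibliography}{HRW22}

\bibitem[Aza25]{Aza} S. Azarpendar, \emph{Twisting, stabilization and bordered Floer homology}, arXiv:2507.15144.

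\bibitem[Bod23]{Bod1} H. Bodish, \emph{Some three- and four-dimensional invariants of satellite knots with $(1,1)$ trefoil patterns}, arXiv:2305.18549.

\bibitem[Bod24]{Bod2} H. Bodish, \emph{Genus, fiberedness, $\tau$ and $\epsilon$ of satellite knots with $n$-twisted generalized Mazur patterns}, arXiv:2405.08763.

\bibitem[CH23]{CH} W. Chen and J. Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem[CZZ24]{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem[Dey19]{Dey} S. Dey, \emph{Cable knots are not thin}, arXiv:1904.11591.

\bibitem[EN85]{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, 1985.

\bibitem[FJR11]{FJR} S. Friedl, A. Juh\'asz and J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. 4 (2011); numbering as in arXiv:0903.5287.

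\bibitem[Hed07]{Hed} M. Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. 11 (2007).

\bibitem[HKK17]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem[HL16]{HL1} M. Hedden and A. S. Levine, \emph{Splicing knot complements and bordered Floer homology}, J. Reine Angew. Math. 720 (2016).

\bibitem[HL24]{HL2} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. 15 (2024).

\bibitem[Hom14]{Hom} J. Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. 7 (2014).

\bibitem[HRW22]{HRW2} J. Hanselman, J. Rasmussen and L. Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. Lond. Math. Soc. 125 (2022).

\bibitem[HRW24]{HRW1} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

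\bibitem[HW23]{HW} J. Hanselman and L. Watson, \emph{Cabling in terms of immersed curves}, Geom. Topol. 27 (2023).

\bibitem[Juh06]{Juh} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem[KWZ19]{KWZ1} A. Kotelskiy, L. Watson and C. Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[KWZ23]{KWZ2} A. Kotelskiy, L. Watson and C. Zibrowius, \emph{A mnemonic for the Lipshitz--Ozsv\'ath--Thurston correspondence}, Algebr. Geom. Topol. 23 (2023).

\bibitem[LOT11]{LOTmor} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. 2 (2011).

\bibitem[LOT18]{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).

\bibitem[Low08]{Low} A. Lowrance, \emph{On knot Floer width and Turaev genus}, Algebr. Geom. Topol. 8 (2008).

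\bibitem[MO08]{MO} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007.

\bibitem[OS04]{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem[OS08a]{OSlink} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem[OS08b]{OSnorm} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. 21 (2008).

\bibitem[PW20]{PW} I. Petkova and B. Wong, \emph{Twisted Mazur pattern satellite knots and bordered Floer theory}, arXiv:2005.12795.

\bibitem[Ras03]{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Zar09]{Zar} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

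\end{thebibliography}

\end{document}
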